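\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\rmd}{\mathrm{d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Topological classification and rigidity with additive noise]{Topological classification of random dynamical systems\\ and rigidity of chaos with additive noise}
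\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, in every dimension and up to random topological equivalence, the hyperbolic members of a class of polynomial stochastic differential equations which contains the pitchfork and Hopf normal forms with additive noise. Hyperbolic means that no Lyapunov exponent vanishes, and we show that this holds on an open and dense set of coefficients of full measure.

All equations with negative top Lyapunov exponent are equivalent to one deterministic flow. A hyperbolic equation with positive top exponent is equivalent only to its affine images, although the conjugacy is merely assumed to be measurable in the noise and may depend on its future.

Thus no topological bifurcation occurs while the top exponent is negative, and no equation with positive top exponent is structurally stable.
\end{abstract}

\maketitle

\section{Introduction}

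A bifurcation of a deterministic system is a change of its topological type. The corresponding notion for random dynamical systems \cite[Definition~9.2.1]{Arnold} identifies two systems if they are conjugate by a family of homeomorphisms $h_\omega$ depending measurably on the noise. Little is known about its equivalence classes. Linear hyperbolic cocycles were classified by Cong \cite{Cong}, the random Hartman--Grobman theorem \cite{Wanner} describes the dynamics near a hyperbolic random fixed point, and Axiom~A basic sets are structurally stable under small bounded noise \cite{Liu}. The closest global classification of nonlinear systems, due to Doan, Lamb, Newman and Rasmussen \cite{DLNR}, concerns random circle homeomorphisms. There, two integers form a complete invariant, except for minimal systems with a symmetry, for which random conjugacy implies deterministic conjugacy.

Our starting point is the study by Callaway, Doan, Lamb and Rasmussen \cite{CDLR} of the equation $\rmd x=(\alpha x-x^3)\rmd t+\sigma\rmd W_t$, whose random attractor is a point for all $\alpha$ \cite{CF}. They found that topological equivalence does not detect the passage through $\alpha=0$, and they therefore proposed a uniform version of it. This raises the question of what the unrestricted notion does detect under additive noise. We address it for the equations
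\begin{equation}\label{sde}
  \rmd x=f(x)\,\rmd t+\sigma\,\rmd W_t\,,\qquad f(x)=p(x)-|x|^{2n}(aI+K)x\,,\qquad x\in\R^d\,.
\end{equation}
Here $n\ge1$, $a>0$, the matrix $K$ is skew-symmetric, the $d\times d$ matrix $\sigma$ is invertible, and $p$ is an arbitrary polynomial vector field of degree at most $2n$. The pairs $(f,\sigma)$ form an open subset $\cP_{d,n}$ of a finite-dimensional vector space, and we write $\cP_d:=\bigcup_n\cP_{d,n}$. This class contains the pitchfork normal form, the Hopf normal form with arbitrary shear \cite{DELR}, and every polynomial vector field with a small confining term of higher order added.

Let $\lambda_1\ge\dots\ge\lambda_d$ be the Lyapunov exponents of \eqref{sde} with respect to its stationary measure. We call the equation \emph{hyperbolic} if none of them is zero; this is not a condition on the dichotomy spectrum of \cite{CDLR}. Two equations $(f,\sigma)$ and $(f',\sigma')$ are called \emph{affinely equivalent} if, for some $c\in\R^d$,
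\begin{equation}\label{affine}
  T(x):=\sigma'\sigma^{-1}x+c\quad\text{satisfies}\quad f'\circ T=\sigma'\sigma^{-1}f\,.
\end{equation}
In this case $T$ is a deterministic conjugacy. We prove the following.
\begin{itemize}
  \item[(i)] The hyperbolic equations form an open and dense subset of full Lebesgue measure in $\cP_{d,n}$ (Theorem~\ref{generic}). Equations with $\lambda_1>0$ exist in every dimension $d\ge2$ (Proposition~\ref{chaos}).
  \item[(ii)] Every equation with $\lambda_1<0$ is topologically equivalent to $\dot y=-|y|^2y$ (Theorem~\ref{flexible}).
  \item[(iii)] A hyperbolic equation with $\lambda_1>0$ is topologically equivalent to another member of $\cP_d$ only if the two are affinely equivalent. Every conjugacy then agrees with $T$ on the support of the sample measure (Theorem~\ref{rigid}).
  \item[(iv)] An equation is structurally stable if $\lambda_1<0$, and it is not if $\lambda_1>0$ (Theorem~\ref{classification}).
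\end{itemize}
The main result is (iii). Recent rigidity theorems for random expanding and Anosov maps \cite{BrownShi,YVZ} assume regularity of the conjugacy or information on Lyapunov exponents, and the uniform equivalence of \cite{CDLR} requires a modulus of continuity that is independent of the noise. No assumption of this kind is made here.

The proof of (iii) rests on a real-valued invariant. A point outside the random attractor has come in from infinity a finite time $\tau$ ago, and conjugacies preserve $\tau$. They also preserve stable manifolds, once these are described by means of continua. A stable manifold of a chaotic system meets the attractor more than once, and $\tau$ has a mountain pass value between two such points. These values play a role comparable to the moduli that Palis \cite{Palis} attached to tangencies. If two equations are not affinely equivalent, then a small change of the past noise raises the values for one of them and lowers them for the other. An entropy estimate allows us to vary the past while keeping both stable manifolds fixed, and this yields a contradiction.

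Section~\ref{sec_entrance} introduces the entrance time, and Section~\ref{sec_noise} contains the two results on varying the noise. Hyperbolicity is treated in Section~\ref{sec_exp} and stable continua in Section~\ref{sec_stable}. The classification is proved and applied to the Hopf normal form in Section~\ref{sec_class}. The standard results that we use are stated in the appendix.

\section{Entrance times for random dynamical systems}\label{sec_entrance}

In this section, we describe the dynamics outside the random attractor. Let $\Omega=C_0(\R,\R^d)$ carry the Wiener measure $\mP$ and the shift $\theta$. For every $\omega\in\Omega$, we read \eqref{sde} as the integral equation
\begin{equation}\label{integral}
  y(t)=x+\int_0^tf(y(s))\,\rmd s+\sigma\omega(t)\,,
\end{equation}
and we write $\vp(t,\omega)x:=y(t)$ for $t\ge0$. Throughout, $M:=aI+K$, $f_*(x):=-|x|^{2n}Mx$ and $\chi:=1/(2n)$. The letter $C$ denotes constants that may change from line to line, and a prime always refers to a second equation.

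\begin{definition}[Entrance time]
  The \emph{entrance time} $\tau_\omega(x)\in(0,\infty]$ is the length of the maximal backward interval of existence of \eqref{integral}. We set $\tau_\omega(\infty):=0$, $A_c(\omega):=\{\tau_\omega>c\}$ and $A(\omega):=\{\tau_\omega=\infty\}$.
\end{definition}

The function $\min\{\tau_\omega,R\}$ depends only on $\omega|_{[-R,0]}$, and
\begin{equation}\label{shift}
  \tau_{\theta_t\omega}(\vp(t,\omega)x)=\tau_\omega(x)+t\,.
\end{equation}

\begin{proposition}\label{entrance}
  The following statements hold for all $\omega\in\Omega$.
  \begin{itemize}
    \item[(i)] For $t>0$, the map $\vp(t,\omega)$ is a diffeomorphism of $\R^d$ onto $A_t(\theta_t\omega)$, and
    \begin{equation}\label{bound}
      |\vp(t,\omega)x|\le C\big(1+\textstyle\sup_{[0,t]}|\omega|+\min\{|x|,t^{-\chi}\}\big)\,.
    \end{equation}
    \item[(ii)] The function $\tau:\Omega\times(\R^d\cup\{\infty\})\to[0,\infty]$ is continuous.
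    \item[(iii)] On $\R^d\setminus A(\omega)$, the function $\tau_\omega$ is $C^1$ and $\rmd\tau_\omega\ne0$.
    \item[(iv)] For $x\notin A(\omega)$, the limit
    \[
      e_\omega(x):=\lim_{s\downarrow-\tau_\omega(x)}\exp\big({-}a^{-1}\ln|y(s)|\,K\big)\frac{y(s)}{|y(s)|}
    \]
    exists, and $(\tau_\omega,e_\omega):\R^d\setminus A(\omega)\to(0,\infty)\times S^{d-1}$ is a homeomorphism.
  \end{itemize}
\end{proposition}

\begin{proof}
  \emph{Step 1.} We work on a compact time interval $J$. The function $v:=y-\sigma\omega$ satisfies $\dot v=f_*(v)+q(t,v)$, where $q$ is a polynomial in $v$ of degree at most $2n$, and $|q|\le C(1+|\omega(t)|)|v|^{2n}$ for $|v|\ge1+|\omega(t)|$. Define
  \[
    u:=\frac v{|v|}\,,\qquad r:=\frac{1}{2na|v|^{2n}}\,,\qquad e:=\exp\big({-}a^{-1}\ln|v|\,K\big)u\,.
  \]
  A computation gives
  \[
    \dot r=1-\frac{\langle q,u\rangle}{a|v|^{2n+1}}\,,\qquad
    \dot e=\exp\big({-}a^{-1}\ln|v|\,K\big)\frac{q-a^{-1}\langle q,u\rangle Mu}{|v|}\,.
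  \]
  These equations have the form
  \begin{equation}\label{polar}
    \dot r=1+g_1(t,r,e)\,,\qquad\dot e=r^{-1}g_2(t,r,e)\,,
  \end{equation}
  where $g_i$, $r\partial_rg_i$ and $\partial_eg_i$ are $O(r^\chi)$ as $r\to0$, uniformly for $t\in J$ and for $\omega$ bounded on $J$. Moreover, $\frac12\le\dot r\le2$ whenever $|v|\ge C(1+\sup_J|\omega|)$. This implies forward completeness and (i).

  A backward solution that reaches a small level $r=\rho$ explodes within time $2\rho$, and $e$ converges because $r^{\chi-1}$ is integrable. Near a point where $\tau<\infty$, let $\tau^\rho$ be the backward time needed to reach this level. The crossing is transversal, so $\tau^\rho$ is continuous in $(\omega,x)$ and $C^1$ in $x$, and $0\le\tau-\tau^\rho\le2\rho$. This gives continuity where $\tau<\infty$, including at $x=\infty$. Where $\tau=\infty$, continuity follows from continuous dependence of solutions. This proves (ii).

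  \emph{Step 2.} Let $(\delta r,\delta e)$ solve the linearization of \eqref{polar}, and put $N:=|\delta r|+r|\delta e|$. Then
  \[
    \big|\tfrac{\rmd}{\rmd t}\delta r\big|+r\big|\tfrac{\rmd}{\rmd t}\delta e\big|\le Cr^{\chi-1}N\,.
  \]
  Start at a small level $r_1$ with $N=N_1$ and go backward in time. Since $r$ decreases, Gronwall's inequality gives $N\le CN_1$. Hence $\delta r$ varies by at most $C\rho^\chi N_1$ below any level $\rho\le r_1$. The derivative of $\tau^\rho$ equals $\delta r/\dot r$ at the crossing, so it converges locally uniformly as $\rho\to0$. Thus $\tau_\omega$ is $C^1$. Taking $(\delta r,\delta e)=(1,0)$ initially, we see that $\partial_r\tau_\omega=1+O(r^\chi)$ near infinity. By \eqref{shift}, the differential vanishes nowhere outside $A(\omega)$.

  \emph{Step 3.} Consider two solutions that enter at the same time, say $t=0$, with the same limit of $e$. Their $r$-components lie in $[t/2,2t]$ for small $t$, so $D(t):=|r_1-r_2|/t+|e_1-e_2|$ is bounded. Integrating \eqref{polar} gives $\sup_{(0,t]}D\le Ct^\chi\sup_{(0,t]}D$, and the solutions coincide. Hence $(\tau_\omega,e_\omega)$ is injective. It is continuous because the convergence of $e$ is locally uniform, and it is proper by (ii). By invariance of domain, it is a homeomorphism onto an open and closed set. This proves (iv), since the target is connected for $d\ge2$ and both values of $e$ occur for $d=1$.
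\end{proof}

By (i) and (ii), the set $A(\omega)$ is compact and invariant and attracts all of $\R^d$ in the pullback sense, so it is the global random attractor.

\begin{definition}[Topological equivalence]
  Two random dynamical systems $\vp$ and $\vp'$ on $\R^d$ over $\theta$ are \emph{topologically equivalent} if there are homeomorphisms $h_\omega$ of $\R^d$, with $h_\omega(x)$ and $h_\omega^{-1}(x)$ measurable in $\omega$, such that for every $t\ge0$,
  \[
    \vp'(t,\omega)\circ h_\omega=h_{\theta_t\omega}\circ\vp(t,\omega)\quad\text{almost surely}\,.
  \]
\end{definition}

Comparing the ranges of both sides for rational $t$, we find that every conjugacy satisfies
\begin{equation}\label{tauinv}
  \tau'_\omega\circ h_\omega=\tau_\omega\quad\text{almost surely}\,.
\end{equation}

\begin{proposition}\label{point}
  Equation \eqref{sde} is topologically equivalent to $\dot y=-|y|^2y$ if and only if $A(\omega)$ is almost surely a singleton. In this case, the conjugacy can be chosen to depend only on the past of the noise.
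\end{proposition}

\begin{proof}
  The model has entrance time $1/(2|y|^2)$, so necessity follows from \eqref{tauinv}. Conversely, define $h_\omega:=(2\tau_\omega)^{-1/2}e_\omega$ outside $A(\omega)$ and $h_\omega:=0$ on $A(\omega)$. By Proposition~\ref{entrance}, this is a continuous and proper bijection, and hence a homeomorphism. It is a conjugacy by \eqref{shift}, because $e_\omega$ is constant along solutions.
\end{proof}

\begin{remark}
  Theorem~5.2 in the first arXiv version of \cite{CDLR} uses the linear flow $e^{-t}x$ as the model. A conjugacy to this flow cannot be a homeomorphism of the whole line, since $\vp(t,\omega)$ has bounded range. The conclusion drawn there, that the pitchfork equations are mutually equivalent, is recovered for all $\alpha$ from Proposition~\ref{point}.
\end{remark}

\section{Perturbations of the past noise}\label{sec_noise}

We now compare the entrance times of two equations $(f,\sigma),(f',\sigma')\in\cP_d$ driven by the same noise. We assume $d\ge2$ in this section.

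\subsection{The Lie algebra of two equations}

Let $\fW$ be the Lie algebra of polynomial vector fields on $\R^d$, with $[U,V]=DV\,U-DU\,V$, and let $\mathcal E(x):=x$ be the Euler field. The algebra $\fW$ is simple. Indeed, a non-zero ideal contains a non-zero constant field by differentiation, then all constant fields, and then everything, because $\partial_1$ maps $\fW$ onto itself.

\begin{lemma}\label{lie}
  The constant fields and the partial derivatives of $f$ of order at least one generate $\fW$.
\end{lemma}

\begin{proof}
  Let $\fG$ be the generated algebra. Differentiating $2n$ times in a unit direction $u$ shows that $\fG$ contains the linear field with matrix $Df_*(u)=-M(I+2n\,uu^T)$. These matrices span $\{MS:S=S^T\}$. For symmetric $S_1,S_2$, the matrix $S_1KS_2-S_2KS_1$ is symmetric, so the commutator of $MS_1$ and $MS_2$ equals $aM(S_1S_2-S_2S_1)$ modulo this span. Hence $\fG$ contains all linear fields. In particular $\mathcal E\in\fG$, so $\fG$ contains the homogeneous parts of its elements.

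  Among the homogeneous fields of a given positive degree, the divergence-free ones form an irreducible $\mathfrak{gl}_d$-module, and so does the quotient \cite[\S15]{FH}. To obtain all fields of this degree, it therefore suffices to find in $\fG$ one non-zero field with zero divergence and one field with non-zero divergence.

  The monomial field $x_2^{2n}\partial_1$ is the only one of its weight under diagonal matrices, and it occurs in $\partial_1f_*$ with coefficient $-a$. So it belongs to $\fG$, as does $x_2^2\partial_1$. Since $\operatorname{div}f_*=-a(d+2n)|x|^{2n}$, the quadratic field $\partial_1^{2n-1}f_*$ has non-zero divergence. Thus $\fG$ contains all quadratic fields. The identities
  \[
    [x_1^2\partial_1,x_1^k\partial_2]=kx_1^{k+1}\partial_2\,,\qquad[x_1^k\partial_2,x_2^2\partial_2]=2x_1^kx_2\partial_2
  \]
  complete the proof by induction on the degree $k$.
\end{proof}

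Let $\sigma_i$ denote the columns of $\sigma$, and put $X_0:=(f,f')$ and $X_i:=(\sigma_i,\sigma_i')$. Let $\fL$ be the smallest subspace of $\fW\oplus\fW$ that contains $X_1,\dots,X_d$ and is invariant under brackets with $X_0,\dots,X_d$. By the Jacobi identity, it is a subalgebra.

\begin{lemma}\label{goursat}
  If the two equations coincide, then $\fL$ is the diagonal of $\fW\oplus\fW$. If they are not affinely equivalent, then $\fL=\fW\oplus\fW$.
\end{lemma}

\begin{proof}
  Both projections of $\fL$ are onto by Lemma~\ref{lie}, which gives the first assertion. Suppose that $\fL\ne\fW\oplus\fW$. The intersections of $\fL$ with the two factors are proper ideals, so they vanish, and $\fL$ is the graph of an automorphism $\Psi$ of $\fW$. After a linear change of the second coordinate, we have $\sigma'=\sigma$, and $\Psi$ fixes the constant fields. Then $\Psi\mathcal E-\mathcal E$ commutes with these fields and is therefore constant. After a translation, $\Psi\mathcal E=\mathcal E$, so $\Psi$ preserves degrees of homogeneity. It also commutes with partial derivatives, and induction on the degree shows that it is the identity. Invariance under $X_0$ now gives $[f-f',V]=0$ for all $V\in\fW$. Thus $f=f'$ in the new coordinates.
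\end{proof}

\subsection{Minimax values of the entrance time}

For $R\in\N$ and a family $\cC$ of non-empty compact subsets of $\R^d$, define
\[
  m_{\cC,R}(\omega):=\sup_{\gamma\in\cC}\,\min_{y\in\gamma}\,\min\{\tau_\omega(y),R\}\,,
\]
where $\sup\emptyset:=0$. By Proposition~\ref{entrance}(ii), this is a continuous function of $\omega|_{[-R,0]}$. The first step in the next proof is a pathwise form of Norris's lemma \cite{Norris}, in the spirit of \cite{FS}.

\begin{proposition}\label{null}
  Let $\cC$ and $\cC'$ be non-random families of non-empty compact sets. Suppose that either
  \begin{itemize}
    \item[(a)] the two equations are not affinely equivalent, or
    \item[(b)] they coincide, and $\bigcup\cC$ and $\bigcup\cC'$ have disjoint closures.
  \end{itemize}
  Then $\mP\{0<m_{\cC,R}=m'_{\cC',R}<R\}=0$.
\end{proposition}

\begin{proof}
  Write $m,m'$ for the two functions, $E$ for the event, and $F,F'$ for the closures of $\bigcup\cC,\bigcup\cC'$. Almost every $\omega$ has the following property at every rational time $u$: as $s\downarrow0$, the increment $\Delta:=\omega(u+s)-\omega(u)$ is $O(s^{2/5})$, and every vector is a cluster point of $\Delta/\sqrt s$. The second part follows from Blumenthal's zero-one law. Fix such an $\omega\in E$, let $c:=m(\omega)$, and choose a rational $\delta\in(0,c)$. The sets
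  \[
    \Gamma:=F\cap\{\tau_\omega=c\}\quad\text{and}\quad\Gamma':=F'\cap\{\tau'_\omega=c\}
  \]
  are compact.

  \emph{Step 1.} Let $k\in C^1(\R,\R^d)$ with $k(0)=0$ and $\dot k$ supported in $[-\delta,0]$. Near $\Gamma$, the value $\tau_{\omega+\eps k}(y)-\delta$ is obtained by applying $\tau_{\theta_{-\delta}\omega}$ to the perturbed backward solution at time $-\delta$. It is therefore $C^1$ in $(\eps,y)$. Let $y_u$ be the unperturbed backward solution with $y_0=y$, and put $\xi_u:=\rmd\tau_\omega(y)(\partial y_u/\partial y)^{-1}$. Variation of constants gives
  \[
    D_k\tau(y):=\partial_\eps\tau_{\omega+\eps k}(y)\big|_{\eps=0}=-\int_{-\delta}^0\xi_u\,\sigma\dot k(u)\,\rmd u\,.
  \]
  We claim that the pairs $(D_k\tau,D_k\tau')$ are dense in $C(\Gamma)\oplus C(\Gamma')$.

  Let $(\zeta,\zeta')$ be a pair of finite signed measures that annihilates them. For $\mathbf V=(V,V')\in\fW\oplus\fW$, define the continuous function
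  \[
    G_{\mathbf V}(u):=\int_\Gamma\xi_uV(y_u)\,\rmd\zeta+\int_{\Gamma'}\xi'_uV'(y'_u)\,\rmd\zeta'\,,\qquad u\in[-\delta,0]\,.
  \]
  Then $G_{X_i}\equiv0$ for $1\le i\le d$. Since $\dot\xi_u=-\xi_uDf(y_u)$, Taylor's formula gives, at rational $u\in(-\delta,0)$,
  \begin{align*}
    G_{\mathbf V}(u+s)-G_{\mathbf V}(u)={}&\sum_{i=1}^dG_{[X_i,\mathbf V]}(u)\Delta_i+\frac12\sum_{i,j=1}^dG_{[X_i,[X_j,\mathbf V]]}(u)\Delta_i\Delta_j\\
    &+G_{[X_0,\mathbf V]}(u)\,s+o(s)\,.
  \end{align*}
  Suppose that $G_{\mathbf V}\equiv0$. Division by $\sqrt s$ shows that $G_{[X_i,\mathbf V]}$ vanishes at rational times, and hence identically, for $1\le i\le d$. Repeating this argument removes the double sum, and division by $s$ then gives $G_{[X_0,\mathbf V]}\equiv0$. Consequently $G_{\mathbf V}\equiv0$ for all $\mathbf V\in\fL$. At $u=0$, this reads
  \[
    \int_\Gamma\rmd\tau_\omega(V)\,\rmd\zeta+\int_{\Gamma'}\rmd\tau'_\omega(V')\,\rmd\zeta'=0\,.
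  \]
  In both cases (a) and (b), Lemma~\ref{goursat} and the Weierstrass theorem show that $\fL$ is dense among pairs of continuous vector fields on $\Gamma$ and $\Gamma'$. The differentials do not vanish, so $\zeta=0$ and $\zeta'=0$. The claim follows from the Hahn--Banach theorem.

  \emph{Step 2.} Choose $k\ne0$ with $D_k\tau>0$ on $\Gamma$ and $D_k\tau'<0$ on $\Gamma'$. This is an open condition, so $k$ can be taken from a countable set that does not depend on $\omega$. Write $\tau_\eps:=\min\{\tau_{\omega+\eps k},R\}$. By compactness, there are $\beta,\beta_0>0$ such that for all small $\eps>0$,
  \[
    \tau_\eps\ge\tau_0+\beta\eps\ \text{ on }F\cap\{|\tau_0-c|\le\beta_0\}\,,\qquad
    \tau'_\eps\le\tau'_0-\beta\eps\ \text{ on }F'\cap\{|\tau'_0-c|\le\beta_0\}\,.
  \]
  Also, $\tau_\eps\to\tau_0$ and $\tau'_\eps\to\tau'_0$ uniformly on $\R^d$. Hence, for small $\eps$, every point of $F$ with $\tau_0\ge c-\beta\eps/2$ has $\tau_\eps\ge c+\beta\eps/2$, and every point of $F'$ with $\tau_0'\le c$ has $\tau'_\eps\le c-\beta\eps$. Some member of $\cC$ consists of points of the first kind, and every member of $\cC'$ contains a point of the second kind. Thus
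  \[
    m(\omega+\eps k)>c>m'(\omega+\eps k)\quad\text{for all small }\eps>0\,.
  \]

  \emph{Step 3.} Up to a null set, $E$ is covered by countably many of the sets
  \[
    E_k:=\{\omega\in E:\omega+\eps k\notin E\text{ for all sufficiently small }\eps>0\}\,.
  \]
  They are Borel sets, since $E$ is an $F_\sigma$ set. On a line parallel to $k$, every point of $E_k$ is isolated from the right, so there are only countably many. As $k$ is a Cameron--Martin direction, the conditional measures of $\mP$ on these lines are non-degenerate Gaussians. Hence $\mP(E_k)=0$.
\end{proof}

\subsection{An entropy estimate}

Write $\omega^+:=\omega|_{[0,\infty)}$. The next result is a version of the entropy bounds of Ledrappier \cite{Ledrappier} and Crauel \cite{Crauel}. It applies to all invariant measures, including those that anticipate the noise.

\begin{proposition}\label{entropy}
  Let $(\omega,Z)$ be distributed according to a probability measure on $\Omega\times\R^{2d}$ which has marginal $\mP$ and is invariant under the time-one skew product of $\vp\times\vp'$. Let $R\in\N$ and $\eta:=\omega|_{[-R,0]}$. Then the joint law of $\eta$ and $(Z,\omega^+)$ is absolutely continuous with respect to the product of their laws.
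\end{proposition}

\begin{proof}
  By invariance and \eqref{bound}, $Z$ has all moments, and it is the image of a point $Z_-$ at time $-R$ under a map determined by $\eta$. Let $[Z]$ be the dyadic cube of side $\eps=2^{-j}$ that contains $Z$; it has finite entropy. Invariance gives $H([Z]\mid\omega^+)=H([Z_-]\mid\eta,\omega^+)$. Since $\eta$ and $\omega^+$ are independent,
  \begin{align*}
    I\big(\eta;([Z],\omega^+)\big)&=H([Z]\mid\omega^+)-H([Z]\mid\eta,\omega^+)\\
    &=H([Z_-]\mid\eta,\omega^+)-H([Z]\mid\eta,\omega^+)\le H([Z_-]\mid[Z],\eta)\,.
  \end{align*}
  Let $N:=\lceil|Z_-|\rceil$. By \eqref{bound} and Gronwall's inequality, the distance between two solutions starting in the ball of radius $N$ shrinks during $[-R,0]$ at most by the factor $e^{-L}$, where $L$ is a polynomial in $N$ and $\sup|\eta|$. Given $N$, $\eta$ and $[Z]$, there are therefore at most $(Ce^L)^{2d}$ possibilities for $[Z_-]$. So the last entropy is at most $H(N)+2d(\ln C+\E L)$, a finite number independent of $\eps$. It follows that $I(\eta;(Z,\omega^+))<\infty$, which implies the assertion (see Appendix).
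\end{proof}

\section{Lyapunov exponents and hyperbolicity}\label{sec_exp}

This section shows that hyperbolicity is typical. For $d=1$, integration by parts against the stationary measure $\pi$ gives $\lambda_1=-2\sigma^{-2}\int f^2\,\rmd\pi<0$, so we assume $d\ge2$ in the proofs.

The derivative of $\vp$ induces a Markov process $Y_t$ on $\R^d\times\Gr_k$, where $\Gr_k$ is the Grassmannian of $k$-planes. Let $Q_k(x,V)$ be the trace of the orthogonal compression of $Df(x)$ to $V$. It is the logarithmic derivative of $k$-dimensional volume along $Y_t$.

\begin{lemma}[Furstenberg--Khasminskii formula]\label{FK}
  The process $Y_t$ has smooth transition densities, and each of its stationary measures $\nu$ satisfies $\int Q_k\,\rmd\nu=\lambda_1+\dots+\lambda_k$.
\end{lemma}

\begin{proof}
  The lifts of affine vector fields span every tangent space of $\R^d\times\Gr_k$, so H\"ormander's condition holds by Lemma~\ref{lie}. In particular, $\nu$ is absolutely continuous. For almost every $(\omega^+,x)$, the volume of Lebesgue almost every $k$-plane grows at the rate $\lambda_1+\dots+\lambda_k$. The formula follows from Birkhoff's theorem.
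\end{proof}

We use the following \emph{compactness argument} three times. Suppose that polynomial drifts of bounded degree and constant noise matrices converge, and that $\langle f(x),x\rangle\le C-C^{-1}|x|^2$ holds uniformly. The limit need not belong to $\cP_d$. By It\^o's formula, stationary measures on $\R^d\times\Gr_k$ have uniformly bounded moments of every order. Along a subsequence, they converge to a stationary measure of the limit equation, and the integrals of $Q_k$ converge as well.

The proof of the next theorem adapts the idea that Lyapunov exponents depend analytically on the probabilities of the noise \cite{Peres}.

\begin{theorem}[Genericity of hyperbolicity]\label{generic}
  The exponents $\lambda_k$ are continuous on $\cP_{d,n}$. For every $(f,\sigma)$, the function $c\mapsto\lambda_k(f+c,\sigma)$ is real analytic on $\R^d$ and not identically zero. Consequently, the hyperbolic equations form an open and dense subset of $\cP_{d,n}$ of full Lebesgue measure.
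\end{theorem}

\begin{proof}
  Continuity follows from Lemma~\ref{FK} and the compactness argument. The last assertion follows from the first two and Fubini's theorem.

  \emph{Step 1.} We prove analyticity. By the Cameron--Martin formula, the time-one operator of the process on $\R^d\times\Gr_k$ for the drift $f+c$ is
  \[
    P_cg(y)=\E_y\Big[g(Y_1)\exp\big(\langle\sigma^{-1}c,W_1\rangle-\tfrac12|\sigma^{-1}c|^2\big)\Big]\,.
  \]
  It is analytic in $c$ in the operator norm on bounded functions, and its closed absorbing sets do not depend on $c$. For fixed $c$, the transition probabilities are continuous in total variation by Lemma~\ref{FK}, and uniformly tight by \eqref{bound}. It follows that $P_c^2$ is compact, that every non-empty closed absorbing set carries a stationary measure, and that distinct ergodic measures have disjoint supports.

  The support $\mathcal Y$ of an ergodic measure of $P_0$ is thus a minimal closed absorbing set, and it carries exactly one stationary measure $\nu_c$ of each $P_c$. On $C_b(\mathcal Y)$, the Ces\`aro means of $P_c$ converge in norm to $g\mapsto\int g\,\rmd\nu_c$, so $1$ is an isolated simple eigenvalue. By analytic perturbation theory \cite[Chapter~VII]{TKato}, the functional $\nu_c$ is analytic in $c$. Let $q_c(y)$ be the expectation of $\int_1^2Q_k(Y_t)\,\rmd t$ for the drift $f+c$ and the initial value $y$. By \eqref{bound} and the Cameron--Martin formula, $c\mapsto q_c\in C_b(\mathcal Y)$ is analytic. Lemma~\ref{FK}, applied to the average of $\nu_c$ over one unit of time, gives $\lambda_1+\dots+\lambda_k=\int q_c\,\rmd\nu_c$.

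  \emph{Step 2.} We find $c$ with $\lambda_1<0$. Let $u$ be a unit vector and $c:=-f_*(Ru)$. After the scaling $x=Ry$, $t=R^{-2n}s$, the equation converges as $R\to\infty$ to
  \[
    \dot y=-M\nabla U(y)\,,\qquad U(y):=\frac{|y|^{2n+2}}{2n+2}-\langle u,y\rangle\,.
  \]
  Here $\dot U=-a|\nabla U|^2$, so $u$ attracts every solution. The linearization at $u$ is exponentially stable, with strict Lyapunov function $\langle D^2U(u)v,v\rangle$. Hence every invariant measure of the limit has $\int Q_1\,\rmd\nu<0$. By the compactness argument, $\lambda_1<0$ for large $R$.
\end{proof}

\begin{proposition}\label{chaos}
  For every $d\ge2$, the class $\cP_d$ contains an equation with $\lambda_1>0$.
\end{proposition}

\begin{proof}
  By \cite{CE,Bax2}, there are parameters for which the planar Hopf normal form \eqref{hopf}, with drift $f_H$, has top exponent $\lambda_H>0$. By the transition densities of Lemma~\ref{FK}, every fixed non-zero tangent vector grows almost surely at this rate. Take the product of $\lfloor d/2\rfloor$ copies with independent noises. If $d$ is odd, adjoin the equation $\dot y=-y$, and add $yu$ to the drift of the first copy, where $u\in\R^2\setminus\{0\}$. We claim that every fixed non-zero tangent vector of this system, based at a point with $y=0$ if $d$ is odd, grows almost surely at a rate of at least $\lambda_H$.

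  Only vectors with $\delta y\ne0$ need an argument. If $z$ is the variable of the first copy, then $w:=\delta z/\delta y$ satisfies $\dot w=(Df_H(z)+I)w+u$. By Lemma~\ref{lie}, the H\"ormander brackets of the process $(z,w)$ yield the tangent lifts of all polynomial fields. The bracket of the drift with the lift of $\mathcal E$ then yields $u\cdot\partial_w$, and brackets with lifts of linear fields yield all constant fields in $w$. So $(z,w)$ has a density at time one. For almost every position and subsequent noise, the values of $w$ with growth rate less than $\lambda_H$ lie in a proper affine subspace. This proves the claim.

  Stationary measures are carried by $\{y=0\}$, so they all satisfy $\int Q_1\,\rmd\nu\ge\lambda_H$. Now add $-\eps|x|^4x$ to the drift and, for odd $d$, an independent noise of size $\eps$ to $y$. The result belongs to $\cP_{d,2}$, and it has $\lambda_1>0$ for small $\eps$ by the compactness argument.
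\end{proof}

Let $\mu_\omega$ denote the sample measures of \eqref{sde} (see Appendix). The following fact is known on compact manifolds \cite{Bax1}, and we include a proof for our setting.

\begin{proposition}\label{atomless}
  If $\lambda_1>0$, then $\mu_\omega$ is almost surely atomless.
\end{proposition}

\begin{proof}
  Write two solutions as $x$ and $x+rv$, with $r\ge0$ and $|v|=1$. With $B:=\int_0^1Df(x+srv)\,\rmd s$ and $Q:=\langle Bv,v\rangle$, we have $\dot r=Qr$ and $\dot v=Bv-Qv$. This defines a Feller process which leaves $\{r=0\}$ and $\{r>0\}$ invariant. Start the two solutions independently with law $\pi$, and let $\nu$ be a limit of the time averages of the law of $(x,r,v)$. Then $\nu$ is stationary, and the pair $(x,x+rv)$ has law $\E[\mu_\omega\otimes\mu_\omega]$ under $\nu$. For $\eps>0$,
  \[
    \int_0^T\frac{\eps Q}{r+\eps}\,\rmd t=\Big[\ln\frac r{r+\eps}\Big]_0^T\le\ln\frac{r(0)+\eps}{r(0)}\,.
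  \]
  The moments of $Q$ are bounded in time, so dividing by $T$ gives $\int\eps Q/(r+\eps)\,\rmd\nu\le0$. Letting $\eps\to0$ and using Lemma~\ref{FK}, we obtain $\lambda_1\,\nu\{r=0\}\le0$. Thus $\mu_\omega\otimes\mu_\omega$ almost surely gives no mass to the diagonal.
\end{proof}

\section{Stable continua}\label{sec_stable}

A measurable conjugacy need not preserve rates of convergence, or even convergence itself. In this section, we describe stable manifolds by a weaker property which it does preserve. The use of continua, that is, non-empty compact connected sets, is borrowed from the theory of continuum-wise expansive maps \cite{HKato}.

\begin{definition}[Stable continuum]
  A continuum $\gamma\subset\R^d$ is \emph{stable} for $\omega$ if, for every $\eps>0$, the set $\{j\in\N:\diam\vp(j,\omega)\gamma>\eps\}$ has density zero. The union of all stable continua containing $x$ is denoted by $S(\omega,x)$.
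\end{definition}

These notions depend only on $\omega^+$. The union of two intersecting stable continua is stable, so the sets $S(\omega,x)$ partition $\R^d$.

\begin{lemma}\label{invariance}
  If $h$ is a conjugacy, then $h_\omega$ almost surely maps the stable continua of $\vp$ bijectively onto those of $\vp'$.
\end{lemma}

\begin{proof}
  Given $\eps>0$, choose a measurable $\delta(\omega)>0$ such that $h_\omega$ maps subsets of the bounded set $A_1(\omega)$ of diameter at most $\delta(\omega)$ to sets of diameter at most $\eps$. For $j\ge1$, we have $\vp(j,\omega)\gamma\subset A_1(\theta_j\omega)$. If $\gamma$ is stable, then by Birkhoff's theorem the times with $\diam\vp'(j,\omega)h_\omega\gamma>\eps$ have upper density at most $\mP\{\delta\le\delta_0\}$, for every rational $\delta_0>0$. The exceptional set does not depend on $\gamma$. Let $\delta_0\to0$, and apply the same argument to $h^{-1}$.
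\end{proof}

The next lemma is a strong form of the contraction on large sets used by Flandoli, Gess and Scheutzow \cite{FGS}. The way in which we combine it with local stable manifolds also follows their proof of synchronization.

\begin{lemma}\label{collapse}
  For every $\eps>0$, there is an $\ell\in\N$ with $\mP\{A_\ell(\omega)\subset B_\eps(0)\}>0$.
\end{lemma}

\begin{proof}
  If $\sup_{[0,1]}|\omega|<1$, then $\vp(1,\omega)\R^d$ lies in a fixed closed ball $B$ centred at zero. By continuous dependence on the noise, it suffices to find one path that maps $B$ into $B_{\eps/2}(0)$ at an integer time.

  The average of $Df_*$ over the standard basis vectors is $-(1+2n/d)M$. So there is a continuous $1$-periodic path $w$ with $w(0)=0$ such that $\int_0^1Df_*(w(s))\,\rmd s$ has negative definite symmetric part. For large $R$, the field $\bar f(v):=\int_0^1f(v+Rw(s))\,\rmd s$ then satisfies $\langle\bar f(v)-\bar f(0),v\rangle\le-|v|^2$ on $B$. For $N\in\N$, take $\sigma\omega(t):=Rw(Nt)-t\bar f(0)$. The function $v:=x-Rw(Nt)$ solves
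  \[
    \dot v=f(v+Rw(Nt))-\bar f(0)\,,
  \]
  and it agrees with $x$ at integer times. By periodic averaging, it converges as $N\to\infty$ to the solution of $\dot v=\bar f(v)-\bar f(0)$, uniformly on bounded time intervals and for initial values in $B$. That solution tends to zero uniformly on $B$.
\end{proof}

For the rest of this section, suppose that \eqref{sde} is hyperbolic. We write $z=(\omega,x)$ and $\Theta^jz=(\theta_j\omega,x_j)$. We use the Markov measure $\mu$, the norms $\|\cdot\|_z$ and the local manifolds $W^s(z)$, $W^u(z)$ from the appendix. Define
\[
  \rho(z):=\min\big\{|v|:\|v\|_z=\tfrac12\big\}>0\,.
\]

\begin{lemma}\label{local}
  For $\mu$-almost all $z$, every stable continuum $\gamma$ with $x\in\gamma\subset B_{\rho(z)}(x)$ is contained in $W^s(z)$.
\end{lemma}

\begin{proof}
  For $y\in\gamma$, put $v_i:=\vp(i,\omega)y-x_i$, measured in the norm at $\Theta^iz$. The set
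  \[
    \gamma_j:=\big\{y\in\gamma:\|v_i\|\le\tfrac12\text{ for }0\le i\le j\big\}
  \]
  is closed and contains $x$. If $\gamma\not\subset W^s(z)$, then $\gamma_j\ne\gamma$ for all large $j$, so $\gamma_j$ is not open in $\gamma$. Hence some $y\in\gamma_j$ has $\|v_i\|=\frac12$ with $1\le i\le j$. The stable component of $v_i$ has norm less than $\frac12$, so its unstable component has norm $\frac12$. Then $\|v_{i+1}\|>\frac12$, which forces $i=j$. We conclude that $\diam\vp(j,\omega)\gamma\ge\rho(\Theta^jz)$ for \emph{all} large $j$. By Birkhoff's theorem, $\gamma$ is not stable.
\end{proof}

\begin{proposition}\label{structure}
  For $\mu$-almost all $z$, the set $S(z)$ is closed and locally path connected, and $\diam\vp(j,\omega)S(z)\to0$ as $j\to\infty$. If $\lambda_1<0$, then $S(z)=\R^d$.
\end{proposition}

\begin{proof}
  \emph{Step 1.} We first remove the dependence of Lemma~\ref{local} on the past. For $r>0$, let $G_r$ be the set of pairs $(\omega^+,x)$ with $\mu(\rho>r\mid\omega^+,x)>0$. For almost every such pair, we can choose a past for which $\rho>r$ and Lemma~\ref{local} holds. This gives a compact Lipschitz disc $W\ni x$ with $\diam\vp(j,\omega)W\to0$ that contains every stable continuum through $x$ in $B_r(x)$. If $\lambda_1<0$, then $W\supset B_r(x)$. These properties of $W$ involve only $\omega^+$.

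  \emph{Step 2.} We show that for some $r$ and $\ell$, the event
  \begin{equation}\label{good}
    (\omega^+,x)\in G_r\quad\text{and}\quad\diam A_{\ell+1}(\omega)<r
  \end{equation}
  has positive $\mu$-measure. As $r\downarrow0$, the sets $H_r:=\{x:\mP\{(\omega^+,x)\in G_r\}>0\}$ increase to a set of full $\pi$-measure, and hence of full Lebesgue measure. By the strong Feller property and Dini's theorem, we can fix $r$ such that
  \[
    \mP\big\{\textstyle\sup_{[0,1]}|\omega|\le1\text{ and }\vp(1,\omega)y\in H_r\big\}>0\quad\text{for all }|y|\le1\,.
  \]
  For these noise paths, $\vp(1,\omega)$ has a common Lipschitz constant $L$ on the unit ball. Apply Lemma~\ref{collapse} at time $-1$ with $\eps<\min\{1,r/(2L)\}$. Under $\mu$, the following three objects are independent: the point $x_{-1}$ together with the increments before time $-1$, the increments on $[-1,0]$, and $\omega^+$. Since $x_{-1}\in A_\ell(\theta_{-1}\omega)$, the claim follows.

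  \emph{Step 3.} By ergodicity, $\Theta^jz$ almost surely satisfies \eqref{good} for some $j>\ell$. Then $\vp(j,\omega)\R^d\subset B_r(x_j)$. If $W$ is the disc of Step~1 at $\Theta^jz$, it follows that $S(z)\subset N:=\vp(j,\omega)^{-1}(W)$. The set $N$ is closed and homeomorphic to a relatively open subset of $W$, so it is locally path connected. Every path in $N$ is a stable continuum. Hence $S(z)$ is the component of $x$ in $N$, and all assertions follow.
\end{proof}

For an open set $U\subset\R^d$, let $\cC_U(\omega^+,x)$ be the family of stable continua that contain $x$ and meet $U$. Define
\[
  m_U(z):=\sup\big\{\textstyle\min_\gamma\tau_\omega:\gamma\in\cC_U(\omega^+,x)\big\}\,.
\]

\begin{theorem}[Mountain pass values]\label{pass}
  Suppose that \eqref{sde} is hyperbolic with $\lambda_1>0$. Then for $\mu$-almost all $z$, there are $y_*\in\R^d$ and $c_*\in(0,\infty)$ such that $m_U(z)=c_*$ for all sufficiently small open neighbourhoods $U$ of $y_*$.
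\end{theorem}

\begin{proof}
  \emph{Step 1.} We find a point $y_*\ne x$ in $S(z)\cap A(\omega)$. The measure $\mP(\rmd\omega)\,\mu_\omega\otimes\mu_\omega$ is invariant, and it gives no mass to the diagonal by Proposition~\ref{atomless}. By Poincar\'e recurrence, almost no pair $(x,y)$ is backward asymptotic. The base point, the splitting and the norm of a chart take values in a separable metric space. So for almost all $z$, the points $y$ whose data at $(\omega,y)$ lie within any given distance of the data at $z$ have positive $\mu_\omega$-measure. If the data are close enough, the transversal Lipschitz graphs $W^s(z)$ and $W^u(\omega,y)$ intersect, by the contraction principle. Choose such a $y$ which is not backward asymptotic to $x$, and let $y_*$ be an intersection point. It lies in $S(z)\cap A(\omega)$ and is backward asymptotic to $y$, so $y_*\ne x$.

  \emph{Step 2.} Let $c_*>0$ be the supremum of $\min_\gamma\tau_\omega$ over all stable continua containing $x$ and $y_*$. If $c_*>j$, then one of them lies in $A_j(\omega)$. Its preimage under $\vp(j,\theta_{-j}\omega)$ is a stable continuum containing $x_{-j}$. Therefore,
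  \[
    |x-y_*|\le\diam\vp(j,\theta_{-j}\omega)S(\Theta^{-j}z)\,.
  \]
  By Proposition~\ref{structure} and invariance of $\mu$, the right-hand side tends to zero in probability, and hence almost surely along a subsequence. Thus $c_*<\infty$.

  \emph{Step 3.} Clearly $m_U(z)\ge c_*$ whenever $y_*\in U$. Since $S(z)$ is locally path connected, for small $U$ every point of $S(z)\cap U$ can be joined to $y_*$ by a path in $S(z)\cap A_{c_*+1}(\omega)$. Attaching such a path to $\gamma\in\cC_U(\omega^+,x)$ gives a stable continuum through $x$ and $y_*$. Hence $\min\{\min_\gamma\tau_\omega,c_*+1\}\le c_*$, and so $m_U(z)\le c_*$.
\end{proof}

\section{Topological classification and bifurcations}\label{sec_class}

We now combine the preceding results, beginning with negative top exponents.

\begin{theorem}[Equivalence of non-chaotic equations]\label{flexible}
  Every equation in $\cP_d$ with $\lambda_1<0$ is topologically equivalent to $\dot y=-|y|^2y$.
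\end{theorem}

\begin{proof}
  Proposition~\ref{structure} gives $\diam A(\theta_j\omega)\to0$ almost surely. This sequence is stationary, so $A(\omega)$ is a singleton, and Proposition~\ref{point} applies.
\end{proof}

\begin{theorem}[Rigidity of chaotic equations]\label{rigid}
  Let $(f,\sigma)\in\cP_d$ be hyperbolic with $\lambda_1>0$, let $(f',\sigma')\in\cP_d$ be arbitrary, and let $h$ be a conjugacy between them. Then the following statements hold.
  \begin{itemize}
    \item[(i)] The two equations are affinely equivalent.
    \item[(ii)] If $T$ satisfies \eqref{affine}, then almost surely $h_\omega=T$ on the support of $\mu_\omega$.
  \end{itemize}
\end{theorem}

\begin{proof}
  Let $z=(\omega,x)$ have law $\mu$, and put $x':=h_\omega(x)$. By \eqref{tauinv} and Lemma~\ref{invariance}, almost surely
  \[
    m'_{U'}(\omega,x')=m_{h_\omega^{-1}(U')}(\omega,x)\quad\text{for all open }U'\subset\R^d\,.
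  \]
  Apply this to small balls containing $h_\omega(y_*)$, where $y_*$ is given by Theorem~\ref{pass}. We find that almost surely there are balls $U,U'$ with rational centres and radii, and $R\in\N$, such that
  \begin{equation}\label{coincide}
    0<m_U(\omega,x)=m'_{U'}(\omega,x')<R\,.
  \end{equation}
  For fixed $U,U',R$, this is a universally measurable condition on $\eta=\omega|_{[-R,0]}$ and $(x,x',\omega^+)$ (see Appendix). The law of $(\omega,x,x')$ is invariant for $\vp\times\vp'$. By Proposition~\ref{entropy}, such a condition has probability zero if, for each fixed $(x,x',\omega^+)$, it holds only on a Wiener null set of paths $\eta$.

  (i) Suppose that the equations are not affinely equivalent. Fixing $(x,x',\omega^+)$ fixes the families $\cC_U(\omega^+,x)$ and $\cC'_{U'}(\omega^+,x')$, so the set of $\eta$ satisfying \eqref{coincide} is null by Proposition~\ref{null}(a). Each of the countably many events \eqref{coincide} thus has probability zero, which is a contradiction.

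  (ii) Replacing $h$ by $T^{-1}\circ h$, we may assume that the equations coincide. By Proposition~\ref{null}(b), the same argument shows that the closures of $S(\omega,x)$ and $S(\omega,x')$ are disjoint with probability zero. Both sets are closed, by Proposition~\ref{structure} and Lemma~\ref{invariance}. So $x$ and $x'$ almost surely lie in one stable continuum. Then the stationary sequence $|x_j-h_{\theta_j\omega}(x_j)|$ tends to zero in density, and it vanishes by Birkhoff's theorem. Hence $h_\omega(x)=x$ for $\mu_\omega$-almost all $x$, and continuity completes the proof.
\end{proof}

We call an equation in $\cP_{d,n}$ \emph{structurally stable} if it is topologically equivalent to all nearby members of $\cP_{d,n}$.

\begin{theorem}[Classification and structural stability]\label{classification}
  The following statements hold for every $d\ge1$.
  \begin{itemize}
    \item[(i)] Two hyperbolic equations in $\cP_d$ are topologically equivalent if and only if both have $\lambda_1<0$ or they are affinely equivalent.
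    \item[(ii)] Every equation with $\lambda_1<0$ is structurally stable. No equation with $\lambda_1>0$, hyperbolic or not, is structurally stable.
  \end{itemize}
\end{theorem}

\begin{proof}
  Part (i) combines Theorems~\ref{flexible} and~\ref{rigid}. The first assertion of (ii) follows from the continuity of $\lambda_1$. If $\lambda_1>0$, then by Theorem~\ref{generic} every neighbourhood contains a non-empty open set of hyperbolic equations with $\lambda_1>0$. Two of these that differ only in the coefficient $a$ are not affinely equivalent, and hence not topologically equivalent.
\end{proof}

\begin{remark}\label{plane}
  For $d=2$, hyperbolicity just means $\lambda_1\ne0$, because the sum of the exponents is never positive. To see this, let $\varrho$ be the density of $\pi$. The function $\varrho(\vp(1,\omega)x)\det D\vp(1,\omega)(x)/\varrho(x)$ has $\mu$-integral at most one. Its logarithm differs from $\ln\det D\vp(1,\omega)$ by a coboundary with integrable positive part, which therefore has mean zero. Now apply Jensen's inequality.
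\end{remark}

\begin{example}[Hopf bifurcation with additive noise]
  On $\R^2=\mathbb C$, consider
  \begin{equation}\label{hopf}
    \rmd z=\big((\alpha+i\beta)z-(a+ib)|z|^2z\big)\rmd t+\sigma\,\rmd W_t\,,\qquad a,\sigma>0\,.
  \end{equation}
  Baxendale \cite{Bax2} proved that $\lambda_1<0$ if $|b|/a$ is small, and that $\lambda_1>0$ for large $b$ when the other parameters are fixed; see also \cite{DELR,CE}. All equations \eqref{hopf} with $\lambda_1<0$ are equivalent, whatever the sign of $\alpha$. If $\lambda_1>0$, then Remark~\ref{plane}, Theorem~\ref{rigid} and a comparison of coefficients in \eqref{affine} show that \eqref{hopf} is equivalent to a second equation of this form if and only if
  \[
    (\alpha,\beta,a\sigma^2,b\sigma^2)=(\alpha',\beta',a'\sigma'^2,b'\sigma'^2)\,.
  \]
  In the chaotic regime, changing any one parameter therefore changes the topological type.
\end{example}

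\begin{remark}
  Two questions remain open. We have not classified the exceptional equations that have a zero exponent. Also, our conjugacies are defined on the whole phase space, as in \cite{CDLR,DLNR}, and \eqref{tauinv} depends on this. The proof does not decide whether conjugacies defined only near the attractors are rigid.
\end{remark}

\section*{Appendix}

\emph{Stationary and Markov measures.} Equation \eqref{sde} is elliptic and dissipative. It has positive smooth transition densities and a unique stationary measure $\pi$, which has a positive density and all moments. The \emph{sample measures} $\mu_\omega:=\lim_{t\to\infty}\vp(t,\theta_{-t}\omega)\pi$ exist almost surely, depend only on the past, and are carried by $A(\omega)$. The \emph{Markov measure} $\mu:=\mP(\rmd\omega)\mu_\omega(\rmd x)$ is invariant and ergodic for $\Theta(\omega,x):=(\theta_1\omega,\vp(1,\omega)x)$, and this map is invertible on $\{x\in A(\omega)\}$. Under $\mu$, the point $x$ has law $\pi$, and the pair formed by $x$ and the past is independent of $\omega^+$. See \cite[Chapters~1 and~2]{Arnold} and \cite[Chapter~I]{Kifer}.

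\emph{Lyapunov charts.} For $z=(\omega,x)$, let $F_z(v):=\vp(1,\omega)(x+v)-\vp(1,\omega)x$. By \eqref{bound} and Gronwall's inequality, $\ln^+\|F_z\|_{C^2(B_1(0))}$ and $\ln^+\|DF_z(0)^{-1}\|$ are $\mu$-integrable. The Multiplicative Ergodic Theorem therefore defines $\lambda_1,\dots,\lambda_d$. If no exponent vanishes, we use the following form of Pesin's construction; see \cite[Chapters~5 and~7]{BP} and \cite[Chapters~4 and~7]{Arnold}.

There is an invariant splitting $\R^d=E^s(z)\oplus E^u(z)$ and a constant $\kappa<1$ with the following property. For every small $\eps>0$, there are measurable norms $\|v\|_z=\max\{\|v^s\|_z,\|v^u\|_z\}\ge|v|$ such that, from the norm at $z$ to the norm at $\Theta z$,
\begin{itemize}
  \item[(i)] $DF_z(0)$ contracts $E^s$ by the factor $\kappa$ and expands $E^u$ by the factor $\kappa^{-1}$,
  \item[(ii)] $F_z-DF_z(0)$ is $\eps$-Lipschitz on the closed unit ball.
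\end{itemize}
These are the Lyapunov norms divided by the slowly varying chart radius. We fix $\eps$ with $\kappa+\eps<1<\kappa^{-1}-\eps$, small enough for the Hadamard--Perron theorem to give the following. The points whose forward orbits stay in the closed unit balls around the $x_j$ form a set $W^s(z)\ni x$, which is a $\frac14$-Lipschitz graph over the closed unit ball of $E^s(z)$, and $\diam\vp(j,\omega)W^s(z)\to0$. Likewise, there is a $\frac14$-Lipschitz graph $W^u(z)\ni x$ over the closed unit ball of $E^u(z)$, whose points have complete backward orbits asymptotic to that of $x$. In particular, $W^u(z)\subset A(\omega)$.

\emph{H\"ormander's theorem.} Consider a non-explosive diffusion with smooth coefficients. Suppose that the ideal generated by the noise fields, in the Lie algebra generated by the noise fields and the drift, spans every tangent space. Then the transition probabilities have jointly smooth densities \cite{IK}. By Scheff\'e's lemma, they depend continuously on the initial point in total variation.

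\emph{Mutual information.} If a sequence of increasingly fine discretizations generates a random variable, then its mutual information with another variable is the limit of the mutual informations of the discretizations. Finite mutual information implies that the joint law is absolutely continuous with respect to the product of the marginals \cite[Chapter~2]{Pinsker}.

\emph{Measurability.} The continua in $\R^d$ form a Polish space in the Hausdorff metric, and stability is a Borel condition on $(\omega^+,\gamma)$. Hence the sets $\{m_U>c\}$ and $\{S(\omega,x)\cap U\ne\emptyset\}$ are projections of Borel sets, and so are universally measurable. The same holds for the diameters used in Section~\ref{sec_stable}. It also holds for the event that two of the sets $S(\omega,x)$ have disjoint closures, since a closure is determined by the rational balls that the set meets.

\end{document}
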